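# Universal coefficient theorems for equivariant and Real twisted K-theory at all nonzero levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khorami computed twisted K-homology from the untwisted K-homology of the principal $\mathbb{CP}^\infty$-bundle of the twist. We prove this formula for every compact Lie group, with or without Real structure, and show that one bundle computes all nonzero multiples of the twist. For finite groups we allow arbitrary K-module coefficients and deduce a formula for twisted K-cohomology. We also disprove the proposed analogue for $KO$ and $\mathbb{RP}^\infty$ and give a correct replacement.

## 1. Introduction

### Known results

Let $\tau\in H^3(X;\mathbb Z)$ classify the principal $\mathbb{CP}^\infty$-bundle $P_\tau\to X$. Khorami [Kh1] proved
$$K_*^\tau(X)\cong K_*(P_\tau)\otimes_{K_*(\mathbb{CP}^\infty)}\hat K_*,$$
with vanishing higher Tor groups. He asked for an equivariant version, and for a version for $KO$ with $\mathbb{RP}^\infty$ in place of $\mathbb{CP}^\infty$. Nonequivariant analogues at higher chromatic height are due to Sati and Westerland [SW, Theorem 3.3] and Khorami [Kh2].

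The strongest related equivariant result I know is Schwede's Snaith theorem [Sch2]. It presents $KU_G$, for every compact Lie group $G$, as a telescopic localization of $\Sigma^\infty_+B_GU(1)$, and it has a Real-global refinement.

### Results

Let $C=\mathrm{Gal}(\mathbb C/\mathbb R)$. Throughout, $G$ is a compact Lie group with a continuous homomorphism $\epsilon:G\to C$. On a *Real* representation or vector bundle, $g$ acts linearly or antilinearly according to $\epsilon(g)$. Let $K$ be the $G$-spectrum representing the K-theory of Real $G$-vector bundles.

For trivial $\epsilon$ this is $KU_G$. For $G=C$ it is Atiyah's $KR$. For $G=H\times C$ it gives $KO_H$ on spaces with trivial $C$-action.

Let $\mathbf P$ be the $G$-space classifying Real line bundles, with universal bundle $z$. Put
$$R=K_0^G(\mathrm{pt}),\qquad A=K_0^G(\mathbf P).$$
Pairing with $z^k$ is a ring map $A\to R$, written $f\mapsto f(k)$. Let $R_k$ be the resulting $A$-module.

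Twists are classified by Borel cohomology $H^3_G(X;\mathbb Z_\epsilon)$, where $\mathbb Z_\epsilon$ is the sign module of $\epsilon$. Each twist $\tau$ has an associated $\mathbf P$-space $P_\tau\to X$ (Section 3). We allow twists that are nontrivial on stabilizers.

**Theorem A.** *For every $(G,\epsilon)$, every $G$-CW complex $X$, every twist $\tau$, and all integers $n$ and $k\neq0$, the natural map*
$$K_n^G(P_\tau)\otimes_AR_k\longrightarrow K_n^{G,k\tau}(X)$$
*is an isomorphism, and $\mathrm{Tor}_s^A(K_n^G(P_\tau),R_k)=0$ for $s>0$.*

Khorami's theorem is the case $G=1$, $k=1$.

Write $\mathcal K^n_G(Y)=\lim K^n_G(Y')$, with the limit taken over finite subcomplexes $Y'\subset Y$. Let $m:P_\tau\times\mathbf P\to P_\tau$ be the action.

**Theorem B.** *Let $G$ be finite and $k\ne0$.*

1. *Theorem A holds for the homology theory of every $K$-module spectrum $L$. That is, $L_n^G(P_\tau)\otimes_AR_k\cong L_n^{G,k\tau}(X)$, and the higher Tor groups vanish.*
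2. *If $X$ is a finite $G$-CW complex, pullback gives an isomorphism*
$$K^n_{G,k\tau}(X)\cong\{x\in\mathcal K^n_G(P_\tau): m^*x=x\times z^k\text{ in }\mathcal K^n_G(P_\tau\times\mathbf P)\}.$$

**Theorem C.**

1. *Theorem A is false for $k=0$.*
2. *There is a principal $\mathbb{RP}^\infty$-bundle $Q$ over a finite complex $X$, with class $\tau$, for which $KO_*(Q)\otimes_{KO_*(\mathbb{RP}^\infty)}KO_*\to KO^\tau_*(X)$ is not surjective.*
3. *Theorem B(1) is false for $G=U(1)$.*
4. *Khorami's formula is false for higher twists, that is, with $BU_\otimes$ in place of $\mathbb{CP}^\infty$.*

### Relation to earlier work

Khorami's proof reduces to a flatness statement, following Laures and Hovey–Strickland [HS]. Ours does too (Theorem 6). For $k=\pm1$, that flatness statement can also be deduced from Schwede's localization theorem. For $|k|\ge2$ the ring map concerned is in general not a localization. We instead prove flatness on residue fields, without using any Snaith theorem.

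To my knowledge, Theorem A has not appeared beyond Khorami's case. Its statement for $|k|\geq 2$, and Theorem B(2), appear to be new even for the trivial group.

## 2. Preliminaries

We work in the ∞-category of genuine $G$-spectra. Colimits, fibres and balanced products are homotopical. We write $\pi_n$ for $\pi_n^G$ and $L_n(Y)$ for $\pi_n(L\wedge Y)$. Put $\mathbf A=\Sigma^\infty_+\mathbf P$. We use the following known facts.

**(F1)** $K$ is a commutative $G$-ring spectrum, compatible with restriction and equipped with multiplicative inflation maps. The space $\mathbf P=\operatorname{colim}_V\mathbb P(V)$ is a grouplike $E_\infty$ $G$-space. The class $z$ is represented by a map of commutative ring spectra $\phi_1:\mathbf A\to K$. Also
$$\Omega^\infty K\simeq\operatorname{colim}_V\coprod_r\mathrm{Gr}_r(V\oplus V).$$
Here $V$ runs through an exhausting sequence of Real representations. See [Sch1].

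**(F2)** For a Real representation $V$, there is an equivalence of $K$-modules $S^V\wedge K\simeq K$ [At].

**(F3)** Suppose $\epsilon$ is trivial. For a rank $r$ bundle $E$ over a compact $G$-space $Y$, the module $K_G^*(\mathbb P(E))$ is free over $K_G^*(Y)$ on $1,z,\dots,z^{r-1}$ [Se, Proposition 3.9].

**(F4)** The geometric fixed point functors $\Phi^H$, for closed subgroups $H$, are symmetric monoidal, preserve colimits, and jointly detect equivalences. They satisfy $\Phi^H\Sigma_+^\infty Y\simeq\Sigma_+^\infty Y^H$.

Let $\phi_k:\mathbf A\to K$ be the composite of $\phi_1$ with the $k$-th power map of $\mathbf P$. It is a commutative ring map representing $z^k$.

Call a closed subgroup $H$ *good* if $H\subset\ker\epsilon$ and $H$ is the product of a torus and a finite cyclic group.

**Lemma 1.**

(a) *If $H\subset\ker\epsilon$ is abelian with character group $\hat H$, then $\pi_*\Phi^HK=\Lambda_H[t^{\pm1}]$, where $|t|=2$ and*
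$$\Lambda_H=\mathbb Z[\hat H]\big[(1-\chi)^{-1}:1\ne\chi\in\hat H\big].$$

(b) *$\Phi^HK=0$ unless $H$ is good.*

(c) *For finite $G$-CW complexes, (F3) holds for every $\epsilon$.*

*Proof.* (a) Geometric fixed points are obtained by smashing with the colimit of the spheres $S^V$ with $V^H=0$ and taking fixed points. By (F2), this inverts the Euler classes $1-\chi$.

(b) Suppose $\epsilon(H)\neq1$, and let $\sigma$ be the real sign representation of $C$. The Hurewicz image of $S^0\to S^{3\sigma}$ lies in $\pi_0^C(KR\wedge S^{3\sigma})\cong\pi_3KO=0$. Its inflation to $H$ becomes $1$ in $\pi_0\Phi^HK$. So $\Phi^HK=0$.

Suppose $H\subset\ker\epsilon$ is nonabelian, and choose an irreducible $V$ of dimension at least two. By (F3), $K\wedge\mathbb P(V)_+$ is a free module of positive rank. Since $\mathbb P(V)^H$ is empty, $\Phi^HK=0$.

Finally, suppose $H\subset\ker\epsilon$ is abelian and $\Lambda_H\ne0$. A map from $\Lambda_H$ to a field $F$ embeds $\hat H$ in $F^\times$. So the torsion of $\hat H$ is cyclic, and $H$ is good.

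(c) The classes $z^i$ define a map of $K$-modules $F(Y_+,K)^{\oplus r}\to F(\mathbb P(E)_+,K)$. By (F3), its cofibre vanishes on restriction to $\ker\epsilon$. Its other geometric fixed points vanish by (b). ∎

Call a $K$-module *flat* if it belongs to the smallest class that contains $K$ and is closed under finite sums, retracts and filtered colimits. If $E$ is flat, then $\pi_0E$ is flat over $R$, and the natural maps
$$\pi_0E\otimes_R\pi_nL\to\pi_n(E\wedge_KL),\tag{1}$$
$$\pi_0^HK\otimes_R\pi_0E\to\pi_0^HE,\qquad \pi_0\Phi^HK\otimes_R\pi_0E\to\pi_0\Phi^HE\tag{2}$$
are isomorphisms for all $K$-modules $L$ and closed subgroups $H$. Indeed, each assertion holds for $E=K$ and is preserved by the three operations.

**Lemma 2.** *$K\wedge\mathbf A$ is flat, and $K\wedge K$ is flat for either of its $K$-module structures.*

*Proof.* By Lemma 1(c) and duality, $K\wedge\mathbb P(V)_+$ is finite free. This proves the first claim.

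The flag manifold of $V$ is an iterated projective bundle both over a point and over $\mathrm{Gr}_r(V)$. So $F(\mathrm{Gr}_r(V)_+,K)$ is a retract of a finite free module, and so is its dual $K\wedge\mathrm{Gr}_r(V)_+$. By (F1), $K\wedge(\Omega^\infty K)_+$ is flat. Hence so is its retract $K\wedge\Omega^\infty K$. Now
$$K\simeq\operatorname{colim}_V S^{-V}\wedge\Sigma^\infty\Omega^\infty(S^V\wedge K).$$
After smashing with $K$, every term is equivalent to $K\wedge\Omega^\infty K$ by (F2). This proves flatness for one module structure, and symmetry gives the other. ∎

**Lemma 3.** *Let $S$ be a commutative $R$-algebra. The map $f\mapsto(f(j))_{j\in\mathbb Z}$ identifies $S\otimes_RA$ with the ring, under pointwise operations, of sequences $\mathbb Z\to S$ that satisfy*
$$\sum_i(-1)^i\lambda^i(V)f(j-i)=0\quad\text{for all }j\tag{3}$$
*for some Real representation $V$.*

*Proof.* Lemma 1(c) and the Koszul complex give
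$$K^0_G(\mathbb P(V))=R[z^{\pm1}]\Big/\Big(\sum_i(-1)^i\lambda^i(V)z^{-i}\Big).$$
This module is finite free with dual $K_0^G(\mathbb P(V))$. So $S\otimes_RK_0^G(\mathbb P(V))$ is the module of solutions of (3). Take the colimit over $V$. The product is pointwise because each $\phi_j$ is a ring map. ∎

The extreme coefficients in (3) are units. Consequently, *a solution of (3) with only finitely many nonzero terms is zero.*

For $G=1$ or $G=C$, the ring $A$ is the ring $I$ of integer-valued polynomials. It has basis $\beta_i(j)=\binom ji$, $i\geq 0$.

## 3. Twists

Rezk [Re] shows that $\mathrm{Hom}(H,\Pi)\to\mathrm{Map}_*(BH,B\Pi)$ is an equivalence for compact Lie groups $H$ and $\Pi$ whenever the identity component of $\Pi$ is a torus. Applied to $U(1)\rtimes C\to C$, this says that $\mathbf P\simeq\mathrm{Map}(EG,\mathbf P)$.

Thus $\mathcal T=\mathrm{Map}(EG,B\mathbf P)$ is a grouplike $E_\infty$ $G$-space with
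$$\Omega\mathcal T\simeq\mathbf P,\qquad [X,\mathcal T]^G=H^3_G(X;\mathbb Z_\epsilon).$$
A *twist* is a $G$-map $\tau:X\to\mathcal T$, and $P_\tau$ is its fibre, with the action of $\Omega\mathcal T$. As in [ABG, Kh1], define
$$K^\tau[X]=\Sigma_+^\infty P_\tau\wedge_{\mathbf A,\phi_1}K,$$
$$L_n^{G,\tau}(X)=\pi_n(L\wedge_KK^\tau[X]),\qquad K^n_{G,\tau}(X)=[K^\tau[X],\Sigma^nK]_K.$$

The map $P_\tau^H\to X^H$ misses the components on which $\tau$ restricts to a nonzero class in $H^3(BH;\mathbb Z_\epsilon)$. For good $H$ this group is zero, so $P_\tau^H\to X^H$ is a principal $\mathbf P^H$-bundle. By Lemma 1(b), only good subgroups matter.

In particular, the definition loses nothing when $\tau$ is nontrivial on stabilizers. Take any parametrized $K$-module over $\mathcal T$ whose fibre at the base point is $K$, with $\mathbf P$ acting through $\phi_1$. Its homology spectrum on $P_\tau\times_{\mathbf P}\mathrm{pt}$ is $K^\tau[X]$. The map $P_\tau\times_{\mathbf P}\mathrm{pt}\to X$ is an equivalence on fixed points of good subgroups. So its homology spectrum on $X$ is also $K^\tau[X]$.

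For an $\mathbf A$-module $M$, write $M(k)=M\wedge_{\mathbf A,\phi_k}K$.

**Lemma 4.**

(a) *$K^{k\tau}[X]\simeq(\Sigma_+^\infty P_\tau)(k)$.*

(b) *If $X$ is finite, then $K^\tau[X]$ is a compact $K$-module.*

*Proof.* By (F4) and Lemma 1(b), the functor $\Sigma_+^\infty(-)\wedge_{\mathbf A}K$ inverts every map of $\mathbf P$-spaces that is an equivalence on fixed points of good subgroups.

(a) Multiplication by $k$ on $\mathcal T$ induces a map $P_\tau\times_{\mathbf P,k}\mathbf P\to P_{k\tau}$. For good $H$, this gives a map of principal $\mathbf P^H$-bundles over $X^H$, hence an equivalence on $H$-fixed points.

(b) By induction over cells, it suffices to treat orbits. Induction from a subgroup preserves compactness, so we may assume $X$ is a point. Addition of paths gives a map $P_\tau\times_{\mathbf P}P_{-\tau}\to\mathbf P$, which is an equivalence on fixed points of good subgroups. So $K^\tau[\mathrm{pt}]$ is invertible, and hence compact. ∎

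## 4. Flatness

We need the fibrewise flatness criterion without finiteness assumptions on the algebras. We include the standard Noetherian induction.

**Lemma 5.** *Let $S$ be Noetherian and let $B\to D$ be a map of flat commutative $S$-algebras. If $F\otimes_SB\to F\otimes_SD$ is flat for every residue field $F=\kappa(\mathfrak p)$ of $S$, then $B\to D$ is flat.*

*Proof.* Call a $B$-module $W$ *acyclic* if $\mathrm{Tor}_s^B(D,W)=0$ for all $s>0$. Acyclic modules are closed under extensions, filtered colimits, and kernels of surjections.

If $W$ is a module over $F\otimes_SB$, flatness over $S$ gives
$$\mathrm{Tor}^B_s(D,W)=\mathrm{Tor}_s^{F\otimes_SB}(F\otimes_SD,W).$$
So such a module is acyclic.

Suppose some module is not acyclic. Choose an ideal $\mathfrak p\subset S$ maximal among those that annihilate a non-acyclic module, and let $W$ be such a module. If $xy\in\mathfrak p$ with $x,y\notin\mathfrak p$, then $xW$ and $W/xW$ are acyclic by maximality, a contradiction. So $\mathfrak p$ is prime.

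Consider $W\to\kappa(\mathfrak p)\otimes_SW$. Its kernel and cokernel are filtered unions of modules killed by ideals $\mathfrak p+(x)$ with $x\notin\mathfrak p$, so they are acyclic. Its target is acyclic too. Hence its image is acyclic, and then so is $W$, a contradiction. ∎

Put $\Gamma=\pi_0(K\wedge K)$, regarded as an $R$-algebra through the left factor.

**Theorem 6.** *For $k\neq0$, the ring map $A\to\Gamma$ induced by $1\wedge\phi_k$ is flat.*

*Proof.* **Step 1: $G=T$ is a torus and $\epsilon$ is trivial.** The ring $R=\mathbb Z[\hat T]$ is Noetherian, and $A$ and $\Gamma$ are flat over it by Lemma 2. We check the hypothesis of Lemma 5.

Let $F$ be a residue field of $R$. Let $H\subset T$ be the closed subgroup whose character group $\hat H$ is the image of $\hat T\to F^\times$. Then $R\to F$ factors through $\Lambda_H$.

Inflation gives a ring map $\iota:KU\to\Phi^HK$. Since $\Lambda_H$ is torsion-free, Lemma 1(a) gives
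$$\pi_0(\Phi^HK\wedge Z)\cong\Lambda_H\otimes_{\mathbb Z}KU_0(Z)\tag{4}$$
for every spectrum $Z$. By (2) and (4), the map $F\otimes_RA\to F\otimes_R\Gamma$ is obtained by applying $F\otimes_{\mathbb Z}KU_0(-)$ to
$$\Phi^H\phi_k:\Sigma_+^\infty\mathbf P^H\to\Phi^HK.$$

There is a multiplicative equivalence $\mathbf P^H\simeq\hat H\times\mathbb{CP}^\infty$. On the component of $\chi$, the universal bundle is $\chi\otimes z$. So $\Phi^H\phi_k$ restricts there to $\chi^k\cdot\iota(z^k)$. Using (4) with $Z=KU$, the induced map on $KU_0$ is therefore
$$a\otimes b:\ \mathbb Z[\hat H]\otimes I\longrightarrow\Lambda_H\otimes KU_0(KU).$$
Here $a(\chi)=\chi^k$, and $b$ is induced by the nonequivariant $\phi_k$. A tensor product of flat maps of $F$-algebras is flat, so it suffices to treat $F\otimes a$ and $F\otimes b$.

The map $F\otimes a$ factors as
$$F[\hat H]\to F[\hat H^k]\to F[\hat H]\to F\otimes\Lambda_H,$$
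where $\hat H^k$ is the subgroup of $k$-th powers. Since $k\ne0$, the kernel of $\hat H\to\hat H^k$ is a finite subgroup of $F^\times$, so its order is invertible in $F$. The first map is therefore projection onto a direct factor. The second map is free, and the third is a localization. Hence $F\otimes a$ is flat.

Suppose $F$ has characteristic zero. We have $I\otimes\mathbb Q=\mathbb Q[\beta_1]$ and $KU_0(KU)\otimes\mathbb Q=\mathbb Q[v^{\pm1}]$, where $v$ is the ratio of the right and left Bott classes. On $\mathbb{CP}^1$ we have $z^k=1+k(z-1)$, so $b(\beta_1)=kv$. Thus $F\otimes b$ is a localization.

Suppose $F$ has characteristic $p$. If $f\in I$, then $(f^p-f)/p\in I$. So every element of $I/p$ satisfies $x^p=x$. Such a ring is von Neumann regular, and all its modules are flat. Hence $\mathbb F_p\otimes b$ is flat, and so is $F\otimes b$.

**Step 2: $G=U(d)\rtimes C$.** We use the reduction to tori familiar from [AS]. Restriction $R\to R(U(d))$ is an isomorphism. It is injective because, for Real representations,
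$$\mathrm{Hom}_G(V,W)\otimes_{\mathbb R}\mathbb C=\mathrm{Hom}_{U(d)}(V,W),$$
so distinct irreducibles restrict to representations without common constituents. It is surjective because the ring generators $\lambda^i(\mathbb C^d)$ and $\det^{-1}$ have Real structures.

Let $T$ be the diagonal torus. Then $R(T)$ is free of rank $d!$ over $R$. By (2), applying $R(T)\otimes_R-$ to $A\to\Gamma$ gives the map of Step 1. Flatness follows by faithfully flat descent.

**Step 3: general $G$.** A faithful orthogonal representation together with $\epsilon$ embeds $G$ in $O(d)\times C\subset U(d)\rtimes C$, compatibly with the maps to $C$. By (2), the map for $G$ is a base change of the map in Step 2. ∎

## 5. Proof of Theorem A

Fix $k\ne0$. For an $\mathbf A$-module $M$ and a $K$-module $L$, the $K$-linear map $K\wedge M\to M(k)$ induces
$$\theta_{L,M}:L_n(M)\otimes_AR_k\longrightarrow\pi_n(L\wedge_KM(k)).$$
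By Lemma 4(a), Theorem A is the case $M=\Sigma^\infty_+P_\tau$ of the following result. Other choices of $M$ give the relative and representation-graded versions.

**Theorem 7.** *For every $\mathbf A$-module $M$, the map $\theta_{K,M}$ is an isomorphism, and $\mathrm{Tor}_s^A(K_n(M),R_k)=0$ for $s>0$.*

*Proof.* Regard $\Gamma$ as an $A$-algebra as in Theorem 6. Since $K\wedge M(k)$ is a module over $K\wedge K$, there is a natural $\Gamma$-linear map
$$K_n(M)\otimes_A\Gamma\longrightarrow K_n(M(k)).\tag{5}$$
By Theorem 6, both sides are homology theories in $M$ that preserve sums. For $M=Y\wedge\mathbf A$, both sides are identified with $K_n(Y)\otimes_R\Gamma$, by Lemma 2 and (1). These modules generate all $\mathbf A$-modules under colimits. So (5) is always an isomorphism.

Next, $K\wedge M(k)=(K\wedge K)\wedge_KM(k)$. Applying (1) to the right module structure on $K\wedge K$, we obtain an isomorphism of $\Gamma$-modules
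$$K_n(M)\otimes_A\Gamma\cong\Gamma\otimes_{\eta_R,R}\pi_nM(k),$$
where the right unit $\eta_R:R\to\Gamma$ is flat.

Let $\mu:\Gamma\to R$ be multiplication. Then $\mu\eta_R=\mathrm{id}$, and the composite $A\to\Gamma\to R$ is $f\mapsto f(k)$. Flat base change, used twice, gives
$$\begin{aligned}
\mathrm{Tor}_s^A(K_n(M),R_k)&\cong\mathrm{Tor}_s^\Gamma(K_n(M)\otimes_A\Gamma,R)\\
&\cong\mathrm{Tor}_s^\Gamma(\Gamma\otimes_{\eta_R,R}\pi_nM(k),R)\\
&\cong\mathrm{Tor}_s^R(\pi_nM(k),R).
\end{aligned}$$
This is zero for $s>0$ and is $\pi_nM(k)$ for $s=0$. For $s=0$ the isomorphism is induced by $K\wedge M\to K\wedge M(k)\to M(k)$, so it is $\theta_{K,M}$. ∎

## 6. Proof of Theorem B

Let $G$ be finite. In this section, call an $A$-module $W$ *acyclic* if $\mathrm{Tor}_s^A(W,R_k)=0$ for all $s>0$.

### Part (1)

We show that $L_n(M)$ is acyclic and $\theta_{L,M}$ is an isomorphism, for all $L$ and $M$.

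**Torsion coefficients.** Let $p$ be a prime. The ring $R/p$ is finite. If $F$ is one of its residue fields, then $F\otimes_RA$ embeds in $F^{\mathbb Z}$ by Lemma 3. It therefore satisfies $x^{|F|}=x$ and is von Neumann regular. By Lemma 5, the map $A/p\to R_k/p$ is flat.

Since $A$ and $R$ are torsion-free, every $A$-module $W$ killed by $p$ satisfies
$$\mathrm{Tor}_s^A(W,R_k)=\mathrm{Tor}_s^{A/p}(W,R_k/p)=0\qquad(s>0).$$
By extensions and filtered colimits, every $A$-module that is torsion as an abelian group is acyclic.

Put $L'=L\wedge S(\mathbb Q/\mathbb Z)$. The groups $L'_n(M)$ are torsion, so $L'_n(M)\otimes_AR_k$ is a homology theory in $M$. By (1), $\theta_{L',M}$ is an isomorphism for $M=Y\wedge\mathbf A$. Hence it is an isomorphism for all $M$.

**Rational coefficients.** Geometric fixed points give a symmetric monoidal equivalence between rational $G$-spectra and the product, over conjugacy classes of subgroups $H$, of rational spectra with an action of $N_G(H)/H$ [Wi].

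By Lemma 1, $\pi_*\Phi^HK\otimes\mathbb Q$ is either zero or the graded field $\mathbb Q(\zeta_{|H|})[t^{\pm1}]$. So the action map $K\wedge L_{\mathbb Q}\to L_{\mathbb Q}$ has a module section after applying each $\Phi^H$. Averaging over the groups $N_G(H)/H$ gives a section as a map of $K$-modules.

Thus both assertions for $L_{\mathbb Q}$ follow, by taking retracts, from Theorem 7 applied to the $\mathbf A$-module $L_{\mathbb Q}\wedge M$.

**General coefficients.** Put $W_n=L_n(M)$ and consider the exact sequence
$$\cdots\to W_n\to W_n\otimes\mathbb Q\to L'_n(M)\to W_{n-1}\to\cdots.$$
The images of the three displayed maps are $W_n/\mathrm{tors}$, $W_n\otimes\mathbb Q/\mathbb Z$ and $\mathrm{tors}(W_{n-1})$. The last two are torsion, hence acyclic. The first is the kernel of the surjection $W_n\otimes\mathbb Q\to W_n\otimes\mathbb Q/\mathbb Z$ of acyclic modules, so it is acyclic too.

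It follows that $W_n$ is acyclic and that the sequence remains exact after tensoring with $R_k$. The five lemma now shows that $\theta_{L,M}$ is an isomorphism. ∎

### Part (2)

Put $E=K\wedge(P_\tau)_+$ and $N=K^{k\tau}[X]$. Let $Q$ range over the homotopy category of compact $K$-modules, and let brackets denote $K$-module maps.

The module $E$ is the filtered colimit of the compact modules $K\wedge P'_+$, for finite subcomplexes $P'\subset P_\tau$. By the Yoneda lemma, an element $x\in\mathcal K_G^n(P_\tau)$ is therefore the same as a natural transformation
$$x:[Q,E]\to[Q,\Sigma^nK].$$
Likewise, elements of $\mathcal K_G^n(P_\tau\times\mathbf P)$ are natural transformations defined on
$$[Q,E\wedge\mathbf P_+]=[Q,E]\otimes_RA.$$
In these terms $m^*x$ sends $g\otimes f$ to $x(fg)$, and $x\times z^k$ sends it to $f(k)x(g)$. So $m^*x=x\times z^k$ exactly when $x$ factors through $[Q,E]\otimes_AR_k$.

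Compact $K$-modules are dualizable. Part (1), with $L$ the dual of $Q$, gives a natural isomorphism
$$[Q,E]\otimes_AR_k\cong[Q,N].$$
Hence the classes in question are exactly the natural transformations $[Q,N]\to[Q,\Sigma^nK]$. Since $N$ is compact by Lemma 4(b), the Yoneda lemma identifies these with $[N,\Sigma^nK]=K^n_{G,k\tau}(X)$. ∎

## 7. Two applications

### Twisted KO-homology

Let $Q\to X$ be a principal $\mathbb{RP}^\infty$-bundle with class $\tau\in H^2(X;\mathbb Z/2)$. Give $P=Q\times_{\mathbb{RP}^\infty}\mathbb{CP}^\infty$ the involution induced by complex conjugation.

**Corollary 8.** $KO_n^\tau(X)\cong KR_n(P)/(\beta_1-1,\beta_2,\beta_3,\dots)KR_n(P)$.

*Proof.* Take $G=C$. Then $(\Sigma_+^\infty P)(1)=\Sigma_+^\infty Q\wedge_{\Sigma^\infty_+\mathbb{RP}^\infty}KR$. Categorical fixed points preserve colimits, and $KR^C=KO$. So the fixed point spectrum is $\Sigma_+^\infty Q\wedge_{\Sigma_+^\infty\mathbb{RP}^\infty}KO$, which defines $KO^\tau_*(X)$. Apply Theorem 7 with $A=I$ and $k=1$. ∎

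### All Verlinde rings of SU(2) from one module

Let $G=SU(2)$ act on $X=SU(2)$ by conjugation, and let $V=\mathbb C^2$. Then $X$ is the unreduced suspension of $\mathbb P(V)$. Let $\tau$ be the twist with clutching map $\mathbb P(V)\subset\mathbf P$. The space $P_\tau$ is the pushout of projection and multiplication,
$$\mathbf P\leftarrow\mathbb P(V)\times\mathbf P\to\mathbf P.$$

By Lemma 3, $K_0^G(\mathbb P(V))$ has a basis $c,s$ consisting of the solutions of $f(j+1)=Vf(j)-f(j-1)$ with
$$(c(0),c(1))=(1,0),\qquad(s(0),s(1))=(0,1).$$
Thus $s(\pm j)=\pm\mathrm{Sym}^{j-1}V$ for $j\ge1$.

The Mayer–Vietoris map $A^2\to A^2$ sends $c$ to $(1,-c)$ and $s$ to $(0,-s)$. The ring $R$ is a domain and $s(j)\ne0$ for $j\neq0$. By the remark after Lemma 3, $s$ is not a zero divisor. Hence
$$K_0^G(P_\tau)=A/(s),\qquad K_1^G(P_\tau)=0.\tag{6}$$
For every $k\ne0$, Theorem A now gives
$$K_0^{G,k\tau}(X)=R(SU(2))/(\mathrm{Sym}^{|k|-1}V),\qquad K_1^{G,k\tau}(X)=0.$$
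These quotients are the Verlinde rings of level $|k|-2$, in agreement with Freed–Hopkins–Teleman [FHT].

## 8. Proof of Theorem C

**(1)** In the last example, the untwisted group $K_1^G(X)$ is the kernel of $K_0^G(\mathbb P(V))\to R$, which is $Rs\ne0$. But $K_1^G(P_\tau)=0$ by (6).

**(2)** First take the universal bundle over $X=K(\mathbb Z/2,2)$, so that $Q$ is contractible. Let $N$ be its twisted $KO$-homology spectrum. The map in question has the same image as $\pi_*KO\to\pi_*N$.

The map $KO\to N$ is a rational equivalence, because $\mathbb{RP}^\infty$ is rationally trivial. It also factors through the twisted homology spectrum of the bottom cell $S^2\subset X$. The reduced class of the Möbius bundle is $\eta$, so that spectrum is the cofibre of $\eta:\Sigma KO\to KO$. By Wood's theorem this cofibre is $KU$, and $\pi_4KO\to\pi_4KU$ is multiplication by $2$.

Thus $\mathbb Z=\pi_4KO\to\pi_4N$ is injective with image in $2\pi_4N$. It cannot be surjective. Both sides of the formula commute with filtered colimits, so surjectivity also fails on some finite subcomplex.

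**From modules to spaces.** For (3) and (4) it suffices to find a module $M$ for which $\theta$ is not surjective. Indeed,
$$M\simeq\operatorname{colim}_VS^{-V}\wedge\Sigma^\infty Q_V,\qquad Q_V=\Omega^\infty(S^V\wedge M).$$
The structure group acts on the pointed space $Q_V$, and $\Sigma^\infty Q_V$ is a retract of $\Sigma_+^\infty Q_V$ as a module. Each $Q_V$ is the total space of a principal bundle over its homotopy orbit space. By (F2), surjectivity for all bundles would therefore imply surjectivity for $M$.

**(3)** Let $G=U(1)$, so $R=\mathbb Z[q^{\pm1}]$, and take $k=1$. The character $q$ gives a fixed point of $\mathbf P$, and hence a class $y\in\pi_0\mathbf A$. Its image in $A$ is the sequence $(q^j)$. Form the cofibres
$$L=K/(q-2),\qquad M=\mathbf A/(y-2).$$
By Lemma 3, $L_0(\mathbf A)$ is a ring of recurrent sequences in $\mathbb Z[1/2]$, on which $y-2$ acts as $(2^j-2)$. This sequence vanishes only at $j=1$, so it acts injectively. As $L_1(\mathbf A)=0$, we get $L_1(M)=0$.

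On the other hand, $L\wedge_KM(1)=L/(q-2)$ has $\pi_1\cong\mathbb Z[1/2]$. So $\theta_{L,M}$ is not surjective.

**(4)** Let $\mathbf B=\Sigma_+^\infty BU_\otimes$, with its canonical map to $KU$. The ring $\pi_*\mathbf B\otimes\mathbb Q$ is polynomial on generators of degrees $2,4,6,\dots$. So $\pi_4\mathbf B$ has rank two, and some non-torsion $y\in\pi_4\mathbf B$ maps to zero in $\pi_4KU$.

Let $M=\mathbf B/y$. Its rational homology is concentrated in even degrees. Hence $KU_*(M)\otimes_{KU_*(\mathbf B)}KU_*$ vanishes rationally in odd degrees. But $M\wedge_{\mathbf B}KU\simeq KU\vee\Sigma^5KU$. So the natural map is not surjective. ∎
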